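# Common origin of the period and the width of nanoscale structural correlations in magnetoresistive manganites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a theory of the broad diffraction peaks of paramagnetic A$_{1-x}$B$_x$MnO$_3$. Because adjacent octahedra share an oxygen, the wave vector along a Mn–O chain counts the Jahn-Teller polarons elongated along that chain. The width is set by the polarons that point across it. Equal population of the three directions gives $\delta\simeq\frac23(1-x)$, in place of the value $1-x$ of the long-range stripes, with no segregation of charge. We find exact ground states of a three-dimensional cooperative Jahn-Teller model that obey this rule at every $x$. For a chain of rigid octahedra weakly perturbed by frozen transverse polarons, we prove that the position and width of the peak are independent of temperature, finite-range interactions and A-site disorder. The bond lengths of LaMnO$_3$ and CaMnO$_3$ give $\delta=0.49$ at $x=0.3$, $\delta=0.35$ at $x=0.5$, and a correlation length of 2.3–3.3 lattice constants, with no fitted parameter.

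PACS numbers: 75.47.Lx, 71.38.-k, 71.70.Ej, 61.05.cc

---

In the perovskite manganites A$_{1-x}$B$_x$MnO$_3$, a magnetic field can turn a paramagnetic insulator (PI) into a ferromagnetic metal. The size of the resulting Colossal Magnetoresistance (CMR) depends on how strongly the $e_g$ electrons are localized in the PI phase [1]. A localized electron elongates its oxygen octahedron and forms a Jahn-Teller polaron. Correlations among these polarons produce broad diffraction peaks, whose intensity follows the resistivity [2].

Kiryukhin *et al.* [3] found that these peaks are remarkably regular. For $x=0.2$–$0.5$, the correlation length $\xi$ is 2–3 lattice constants at all temperatures and in all of their samples. The wave vector $(0,\delta,0)$ depends only on $x$. It has $\delta\approx1/2$ at $x=0.3$ and approaches $1/3$ at $x=0.5$. Long-range stripes, by contrast, have $\delta=1-x$ and reach these values only at $x=1/2$ and $2/3$ [4]. Ref. [3] suggested that the correlated regions might be depleted of electrons, and left the mechanism open.

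Later experiments tied the correlations to the orthorhombic phase [5] and showed that they freeze into a glass [6]. Correlations of the CE type, with $\delta=1/2$, have been obtained in Monte Carlo and Hartree-Fock studies [7]. Elastic and Landau theories describe the ordered stripes [8], and Sagdeo [9] argued qualitatively that the stripe wave vector follows the number of polarons on a line. We know of no theory, however, that gives the curve $\delta(x)$ of the PI phase together with its temperature-independent width.

In this work, we derive both from the geometry of corner-sharing octahedra. We first obtain an identity, valid in any state of a lattice of rigid octahedra, in which the polarons pointing along a chain enter only through their density. We then show that the resulting wave vector occurs in the exact ground states of a three-dimensional model. Our main result is the line shape of a chain at arbitrary temperature. It makes $\delta$ and $\xi$ explicit functions of $x$ and of the Mn–O bond lengths, and places all other material properties in the intensity.

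Each Mn site is taken to be either Mn$^{4+}$ or a polaron elongated along one of the three pseudocubic axes, as in the Potts description of LaMnO$_3$ [10]. Tilts of the octahedra are ignored. On a given Mn–O chain, we call a polaron *longitudinal* if its long axis lies along the chain, and *transverse* otherwise. The O–O length of octahedron $j$ along the chain is $\ell_0+\Delta(n_j+\epsilon_j)$. Here $n_j=1$ for a longitudinal polaron and $n_j=0$ otherwise. A transverse polaron presents one of its two short axes, so that $\epsilon_j=e_1$ or $e_2$ with equal probability. On other sites $\epsilon_j=0$. Let $\Delta u_j$ be the displacement of the oxygen between sites $j$ and $j+1$ from the average lattice, of spacing $a$. For rigid octahedra,

$$u_j-u_{j-1}=n_j-\rho+\epsilon_j-\bar\epsilon ,\tag{1}$$

where $\rho=\langle n_j\rangle$ and $\bar\epsilon=\langle\epsilon_j\rangle$. The PI phase is nearly cubic, and we take its three orientations to be equally populated. Then $\rho=(1-x)/3$, and transverse polarons have density $2\rho$.

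For momentum transfer $Q$ along the chain, put $q=Qa$ and $p=Q\Delta$. The intensity $S(dq)$ of a scattering amplitude $F_j$, averaged over transverse momenta, is defined by $\langle F_rF_0^*\rangle=\int e^{-iqr}S(dq)$. For the oxygens, $F_j=e^{ipu_j}$, and we write $S_p$. In *Pbnm* notation, $(0,\delta,0)$ has the component $q=\pi\delta$ along both in-plane chains. A half-width $\kappa$ in $q$ therefore corresponds to $\xi=b/2\kappa$, where $b$ is the orthorhombic lattice constant.

We first consider $p=2\pi$. Since the $n_j$ are integers, summing Eq. (1) gives

$$\big\langle e^{2\pi i(u_r-u_0)}\big\rangle=e^{-2\pi i\rho r}\Big\langle \exp\Big[2\pi i\sum_{j=1}^r(\epsilon_j-\bar\epsilon)\Big]\Big\rangle .\tag{2}$$

The positions of the longitudinal polarons have dropped out. This holds in every translation-invariant state of the three-dimensional lattice, including a glassy one. Transverse polarons at different $j$ are longitudinal on different chains, and in a disordered phase it is natural to treat them as independent. The right side of Eq. (2) is then $\lambda^r$, with

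$$\lambda\equiv e^{-\kappa-iq_0}=e^{-2\pi i(\rho+\bar\epsilon)}\Big[1-2\rho+\rho\big(e^{2\pi ie_1}+e^{2\pi ie_2}\big)\Big]\tag{3}$$

and $\bar\epsilon=\rho(e_1+e_2)$. The line has the Hendricks-Teller form [11],

$$S_{2\pi}(dq)=\frac{\sinh\kappa}{\cosh\kappa-\cos(q-q_0)}\,\frac{dq}{2\pi}.\tag{4}$$

For small $e_1$ and $e_2$, the cumulant expansion of Eq. (3) gives

$$\delta=\frac{q_0}{\pi}=\frac23(1-x)+O(e^3),\qquad \kappa=2\pi^2\,{\rm Var}\,\epsilon+O(e^4).\tag{5}$$

The peak is not confined to this special value of $p$. Let $D(k)=\langle e^{iku_0}\rangle$ be the Debye-Waller factor, so that $|D(k)|\ge1-k^2\langle u^2\rangle/2$. The overlap of $e^{ipu}$ and $e^{2\pi iu}$ is $D(p-2\pi)$. Split this overlap into wave vectors inside and outside any set $W$. The Cauchy-Schwarz inequality gives

$$|D(p-2\pi)|\le\sqrt{S_p(W)S_{2\pi}(W)}+\sqrt{S_p(W^c)S_{2\pi}(W^c)} .\tag{6}$$

If $e_1=e_2=0$, then $S_{2\pi}$ is concentrated at $q=2\pi\rho$, and $S_p$ has a sharp peak there of weight at least $|D(p-2\pi)|^2$. This limit is an instance of the theorem of Aizenman, Goldstein and Lebowitz [12] that bounded number fluctuations in one dimension force a periodic structure.

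The same wave vector arises when the octahedra are elastic. Take $e_1=e_2=0$ and an energy of the cooperative Jahn-Teller type [13],

$$E=\frac{\Delta^2}{2}\sum_{\rm chains}\sum_j\Big[K(u_j-u_{j-1}-n_j+s_\alpha)^2+K'u_j^2\Big].\tag{7}$$

Here $K>0$ is the stiffness of an octahedron, and $K'>0$ ties each oxygen to the surrounding lattice. The constant $s_\alpha=(a_\alpha-\ell_0)/\Delta$ is fixed by the cell edge along the chain direction $\alpha=1,2,3$. The chains are coupled because a site can hold only one polaron. For a single chain, the most uniform arrangement is known to be optimal [14]. We show that all three families of chains can be optimal at once.

**Theorem 1.** *Consider translation-invariant states with given densities $\rho_\alpha$ of the three orientations, where $\sum_\alpha\rho_\alpha\le1$. The energy (7) is least exactly when, for every $L$, any $L$ consecutive sites of an $\alpha$ chain hold $\lfloor L\rho_\alpha\rfloor$ or $\lceil L\rho_\alpha\rceil$ longitudinal polarons, and the $u_j$ are relaxed. Such states exist. If the cell is cubic and only the total density $1-x$ is given, every ground state has $\rho_\alpha=(1-x)/3$.*

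To prove this, minimize over $u$ in Fourier space. This leaves an interaction $\Delta^2KK'/[K'+2K(1-\cos q)]$ between the variables $n_j-s_\alpha$. In real space it is $V_0y^{|r|}$, where $V_0>0$, $0<y<1$ and $y+1/y=2+K'/K$. Now

$$y^{|r|}=\sum_{L\ge1}c_L\max(L-|r|,0),\qquad c_L=(1-y)^2y^{L-1}>0 .$$

The energy per site of the $\alpha$ chains is therefore $\frac12V_0\sum_Lc_L\langle(N_L-Ls_\alpha)^2\rangle$, where $N_L$ counts the longitudinal polarons on $L$ consecutive sites. Let $f$ be the piecewise linear function that equals $N^2$ at the integers. It is convex, so $\langle N_L^2\rangle\ge f(L\rho_\alpha)$. Equality holds exactly under the condition in the theorem.

To attain all these bounds, choose three disjoint half-open arcs of lengths $\rho_\alpha$ on a circle of unit length. Place an $\alpha$ polaron at site $\mathbf r$ when

$$\theta+\rho_1r_1+\rho_2r_2+\rho_3r_3\pmod 1\tag{8}$$

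lies in the $\alpha$ arc, with $\theta$ uniformly distributed. No site is doubly occupied. Along an $\alpha$ chain, the phase advances by the length of its arc. Hence $n_j=\lfloor\rho_\alpha j+\theta'\rfloor-\lfloor\rho_\alpha(j-1)+\theta'\rfloor$ for some $\theta'$, and the sum $N_L$ telescopes to one of the two required values.

Finally, $\sum_Lc_Lf(L\rho)$ is convex and has a kink at every rational $\rho$, so it is strictly convex. In a cubic cell the remaining terms depend only on $\sum_\alpha\rho_\alpha$. The three densities must therefore be equal, which completes the proof.

In any of these ground states, the partial sums of $n_j-\rho_\alpha$ along a chain stay within a unit interval. Each chain thus has the form just given, and its fundamental wave vector is $2\pi\rho_\alpha$. If the third orientation is excluded, the same proof gives $\rho_1=\rho_2=(1-x)/2$, and hence $\delta=1-x$. With opposite arcs, Eq. (8) then produces the in-plane orbital patterns of LaMnO$_3$, of the CE phase, and of the $x=2/3$ Wigner crystal [15]. The two branches of $\delta(x)$ in Ref. [3] correspond to sharing the electrons among two and among three orbitals.

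We now turn to nonzero temperature and general $p$. We keep one rigid chain and freeze its surroundings. Each site carries a label $\omega_j$, and the labels are independent, identically distributed, and take finitely many values. With probability $2\rho$, the label marks the site as blocked by a transverse polaron. It also gives $\epsilon_j=t\eta_j$, where $\eta_j=0$ on free sites and ${\rm Var}\,\eta=\sigma^2>0$. The parameter $t\in[0,1]$ sets the size of $e_1$ and $e_2$. The label may, in addition, record the nearby A-site cations.

The longitudinal polarons occupy free sites, at most one per site. They are in thermal equilibrium under Eq. (1), with $\rho=(1-x)/3$, $0<x<1$, and

$$H=\sum_j\Big[\tfrac12K'\Delta^2u_j^2+U(n_j,\dots,n_{j+R};\,\omega_j,\dots,\omega_{j+R})\Big].\tag{9}$$

Here $U$ is an arbitrary finite function of finite range $R$. It can contain screened Coulomb repulsion, superexchange and random potentials of any strength.

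Write $\theta_j=u_j \bmod 1$. We take $\theta_0$ to be uniform and independent of the labels, which amounts to clamping a distant end of the chain at random. The labels and $\theta_0$ form the *environment*, and by Eq. (1) they determine every $\theta_j$. A *state* is a translation-invariant distribution, with $\langle u^2\rangle<\infty$, in which $u$ inside any finite interval has the Boltzmann distribution given the environment and $u$ outside.

**Theorem 2.** *For every $T>0$, $K'>0$, $U$ and $t$, there is exactly one state. Let $F_j$ be a bounded continuous function of the displacements near site $j$, the same for each $j$. Put $\kappa_t=2\pi^2\sigma^2t^2$ and $z=(q-2\pi\rho)/\kappa_t$. As $t\to0$, the intensity of $F$ converges to*

$$\sum_m|A_m|^2\,\frac{m^2}{m^4+z^2}\,\frac{dz}{\pi},\qquad A_m=\big\langle F_0\,e^{-2\pi imu_0}\big\rangle_{t=0},\tag{10}$$

*when integrated against any continuous function of $z$ with compact support. The sum is over the integers $m$ for which $(m-1)\rho$ is an integer.*

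For irrational $\rho$, only $m=1$ appears. The line is then a single Lorentzian with the position and width of Eq. (5). For rational $\rho$ the other terms are far broader; at $x=0.5$ the next one has width $25\kappa_t$. The temperature, $K'$ and $U$ enter only the weights. For the oxygens, $A_1=D(p-2\pi)$.

The proof has four steps. We first construct a state and bound $\langle u^2\rangle$ uniformly in $t$. On a chain of $M$ sites starting from $u_0=\theta_0$, define a trial path $v$ by placing a polaron at $j$ whenever that site is free and $v_{j-1}<0$. The steps of $v$ are bounded. Their conditional mean is $1-3\rho=x>0$ when $v_{j-1}<0$, and $-\rho$ otherwise. Expanding the exponential for a small fixed $\gamma>0$ gives

$$\langle e^{\gamma|v_j|}\rangle\le c\,\langle e^{\gamma|v_{j-1}|}\rangle+C,\qquad c<1,$$

with $c$ and $C$ independent of $t$. Hence $\langle v_j^2\rangle$ is bounded uniformly in $j$ and $t$. The free energy is at most $H(v)$, and the entropy is at most $Mk_B\ln2$. It follows that

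$$\frac1M\sum_j\langle u_j^2\rangle\le\sup_j\langle v_j^2\rangle+\frac{4\max|U|+2k_BT\ln2}{K'\Delta^2}.\tag{11}$$

Average over the position of the origin and take a convergent subsequence as $M\to\infty$. The Boltzmann weights in a finite interval are continuous in $u_0$ and $t$, so the limit is a state and obeys the bound (11).

Second, we prove uniqueness by a swapping argument of the kind used for random surfaces [16]. Draw paths $u$ and $u'$ from two states, independently given a common environment. Call $j$ a *contact* if the paths agree on sites $j,\dots,j+R$. By the Poincaré recurrence theorem, the set of contacts is almost surely either empty or unbounded in both directions.

Suppose that it is empty with positive probability. Since $\langle u^2\rangle$ is finite, $u_j/j\to0$ almost surely. By Eq. (1), a path joining $u_{-M}$ to $u'_0$ needs an integer number $\rho M+o(M)$ of polarons. There are $(1-2\rho)M+o(M)$ free sites available, and $0<\rho<1-2\rho$. Such a path therefore exists for large $M$, as does one from $u'_R$ to $u_M$. So for some $M$, with positive probability, there is no contact, but one can be created by changing $u$ inside $(-M,M)$. Every allowed change has positive conditional probability. The contact set would then be nonempty and bounded with positive probability, which is a contradiction.

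Now exchange the two paths between the first and the last contact in $[-M,M]$. This operation is its own inverse and preserves $H(u)+H(u')$, so it preserves the joint distribution. With probability tending to one as $M\to\infty$, it interchanges $u$ and $u'$ in any fixed window. The two states are therefore equal. The exchange also leaves both paths unchanged at infinity, so, given the environment, every window is independent of the behavior at infinity. Consequently, any quantity unaffected by finite changes of the path is a function of the environment alone. Moreover, Eq. (11) makes the family of states tight, and every limit point as $t\to0$ is a state for $t=0$. By uniqueness, the states converge to it.

Third, we identify the part of $F$ that oscillates with wave vector $2\pi\rho$. At $t=0$, we have $\theta_j=\theta_0-\rho j$. The ergodic theorem, applied to $F_je^{-2\pi i\theta_j}$, shows that

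$$G=\lim_{M\to\infty}\frac1M\sum_{j=1}^Me^{2\pi i\rho j}F_j$$

exists almost surely and in mean square. By the second step, $Ge^{-2\pi i\theta_0}$ is a translation-invariant function of the environment. Since the labels are independent, such a function depends only on $\theta_0$. The relation $G(\theta-\rho)=e^{-2\pi i\rho}G(\theta)$ restricts the Fourier series of $G$ to the values of $m$ in Eq. (10). For these $m$, translation invariance gives $\langle e^{2\pi i\rho j}F_je^{-2\pi im\theta_0}\rangle=A_m$ for every $j$. Thus $G=\sum_mA_me^{2\pi im\theta_0}$.

Fourth, we show that nothing else contributes to the line. Fix $\nu>0$ and choose a finite partial sum $h$ of this series with $\langle|G-h|^2\rangle<\nu$. Put $Y_j=F_j-h(\theta_j)$. At $t=0$, the average $M^{-1}\sum_{j=1}^Me^{2\pi i\rho j}Y_j$ tends to $G-h$. We can therefore fix $M$ so that its mean square is below $\nu$. This average is a bounded continuous function of finitely many displacements, so its mean square stays below $\nu$ for small $t$. In terms of the intensity $S^Y$ of $Y$,

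$$\int\Big|\frac1M\sum_{j=1}^Me^{ij(2\pi\rho-q)}\Big|^2S^Y(dq)<\nu .\tag{12}$$

As $t\to0$, the kernel tends to one uniformly on any bounded range of $z$. The weight of $Y$ in that range is thus at most $\nu+o(1)$. By the Cauchy-Schwarz inequality, replacing $F_j$ by $h(\theta_j)$ changes the integral of a test function by $O(\sqrt\nu)$.

The correlation function of $h(\theta_j)$ is known exactly, because $\theta_j$ is a random walk with a uniform starting point. For $r\ge0$ it is $\sum_m|A_m|^2\lambda_m^r$, where

$$\lambda_m=e^{-2\pi im\rho}\big\langle e^{2\pi imt(\eta-\bar\eta)}\big\rangle=e^{-2\pi i\rho}\big[1-m^2\kappa_t+O(t^3)\big].$$

Each term gives a line of the form (4), which converges to the corresponding term of Eq. (10). Letting $\nu\to0$ completes the proof.

The theorem requires small $t$, whereas Eqs. (3) and (4) hold for all $t$ at $p=2\pi$. There is also a simplified case in which neither restriction is needed. Set $U=0$ and let $n_j$ be any integer. The $u_j$ are then independent given the environment. For every $t$ and $p$, the oxygen correlation function at $r>0$ is exactly $\sum_m|D(p-2\pi m)|^2\lambda_m^r$, summed over all integers $m$. At high temperature the $m=1$ weight falls as $\exp[-(p-2\pi)^2k_BT/K'\Delta^2]$ for $0<p<4\pi$. The peak thus fades on warming without moving or broadening.

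To compare with experiment, we take the Mn–O distances 1.907, 1.968 and 2.178 Å of LaMnO$_3$ for a polaron, and 1.90 Å of CaMnO$_3$ for Mn$^{4+}$ [17]. These give $\Delta=0.556$ Å, $e_1=0.025$ and $e_2=0.245$. The measurements of Ref. [3] then correspond to $p\approx4$–$5$. The bracket in Eq. (3) equals $1-0.979\rho+1.157i\rho$, and $2\pi\bar\epsilon=1.695\rho$. Table I lists the results.

**TABLE I.** Wave vector, period and correlation length from Eq. (3), compared with the leading term of Eq. (5).

| $x$ | $\frac23(1-x)$ | $\delta$ | $1/\delta$ | $\xi/b$ |
|---|---|---|---|---|
| 0.20 | 0.533 | 0.55 | 1.8 | 2.3 |
| 0.25 | 0.500 | 0.52 | 1.9 | 2.4 |
| 0.30 | 0.467 | 0.49 | 2.1 | 2.5 |
| 0.45 | 0.367 | 0.39 | 2.6 | 3.0 |
| 0.50 | 0.333 | 0.35 | 2.8 | 3.3 |

These values agree with those stated in Ref. [3]: a period near 2 at $x=0.3$, a nearly linear rise toward 3 at $x=0.5$, and $\xi/b=2$–$3$. No parameter has been adjusted. The two quantities are not equally reliable, however. If the two short bonds are replaced by their mean, $\delta$ changes by only 0.02 at $x=0.3$, but $\xi$ roughly doubles. The calculated $\xi$ should therefore be trusted only to a factor of about two. It also grows by about 45% across the table, while Ref. [3] reports no change within its errors.

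These results remove the need for charge-depleted regions. If one reads the observed $\delta$ with the stripe rule, the correlated regions appear to lack $(1-x)/3$ electrons per site. This is the number of electrons in the third orbital, which do not count toward the in-plane period. The finite width likewise needs no domain boundaries, since the transverse polarons gradually randomize the phase of the modulation. The width is common to different compounds because $e_1$ and $e_2$ are properties of the MnO$_6$ octahedron. Its dependence on doping is weak because it is set by a variance. For $e_1=e_2=e$, Eq. (5) gives $\kappa=2\pi^2e^2\delta(1-\delta)$, which changes by only 12% over the measured range.

The theory can be tested when the three populations differ. Let $d_{ab}$ and $d_c$ be the mean in-plane and apical Mn–O distances. Their difference is $\frac12\Delta[1-\frac12(e_1+e_2)](\rho_1-\rho_3)$, where $\rho_1=\rho_2$ and $2\rho_1+\rho_3=1-x$. To leading order, therefore,

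$$\delta=\frac23\Big[1-x+\frac{d_{ab}-d_c}{0.24\ \text{Å}}\Big].\tag{13}$$

This relates the diffuse peak to the average structure, and can be checked under epitaxial strain. It also predicts that $\delta$ falls by up to one third when planar orbital order melts. Decreases of up to 25% are observed in the charge-ordered compounds that Ref. [3] set aside [18]. In bilayer La$_{1.2}$Sr$_{1.8}$Mn$_2$O$_7$, the octahedra are modulated along the bonds with 0.3 cycles per site [19]. This equals $(1-x)/2$, as expected if the electrons mainly occupy the two in-plane orbitals.

Finally, we state what has not been derived. Equations (2) and (6) and Theorem 1 concern the three-dimensional lattice, but Theorem 2 treats the transverse polarons as frozen and independent. We have not proved the line shape for the full lattice in thermal equilibrium. Freezing is supported by Ref. [6], although faster polaron fluctuations are also present [5]. Rigidity is a further assumption. In a free elastic chain, thermal stretching would add $2\pi^2k_BT/K\Delta^2$ to $\kappa$. At room temperature this matches the calculated width if $K\Delta^2\approx2.5$ eV, and we have not determined how far pinning suppresses it.

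The theory also fixes only the component of the wave vector along each chain, so it gives sheets of intensity. A spot produced by both in-plane families of chains must lie where two sheets cross, on the observed diagonal. The concentration of intensity into spots, however, requires interchain correlations that we have not calculated, and these would narrow the scans somewhat. Nor do we explain the loss of the peaks in the metallic and rhombohedral phases [5].

In summary, the sharing of oxygens between Jahn-Teller octahedra accounts for the dependence of the nanoscale correlations on doping alone. The polarons along a chain fix the wave vector at $\delta\simeq\frac23(1-x)$, and those across it fix the width. In the rigid-chain model, temperature and chemical details change only the intensity. The correlations associated with the CMR effect can thus arise in a polaron state of uniform mean charge density.

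---

[1] E. Dagotto, T. Hotta, and A. Moreo, Phys. Rep. **344**, 1 (2001).

[2] S. Shimomura *et al.*, Phys. Rev. Lett. **83**, 4389 (1999); P. Dai *et al.*, *ibid.* **85**, 2553 (2000); C. P. Adams *et al.*, *ibid.* **85**, 3954 (2000); C. S. Nelson *et al.*, Phys. Rev. B **64**, 174405 (2001).

[3] V. Kiryukhin, T. Y. Koo, A. Borissov, Y. J. Kim, C. S. Nelson, J. P. Hill, D. Gibbs, and S-W. Cheong, Phys. Rev. B **65**, 094421 (2002); cond-mat/0112080.

[4] C. H. Chen, S-W. Cheong, and H. Y. Hwang, J. Appl. Phys. **81**, 4326 (1997).

[5] V. Kiryukhin *et al.*, Phys. Rev. B **67**, 064421 (2003); *ibid.* **70**, 214424 (2004).

[6] J. W. Lynn *et al.*, Phys. Rev. B **76**, 014437 (2007).

[7] C. Şen, G. Alvarez, and E. Dagotto, Phys. Rev. Lett. **105**, 097203 (2010); A. Singh and D. K. Singh, arXiv:1010.4424.

[8] D. I. Khomskii and K. I. Kugel, cond-mat/0112340; M. J. Calderón, A. J. Millis, and K. H. Ahn, cond-mat/0305440; G. C. Milward, M. J. Calderón, and P. B. Littlewood, Nature **433**, 607 (2005).

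[9] P. R. Sagdeo, arXiv:0901.4198.

[10] M. R. Ahmed and G. A. Gehring, Phys. Rev. B **74**, 174420 (2006).

[11] S. Hendricks and E. Teller, J. Chem. Phys. **10**, 147 (1942).

[12] M. Aizenman, S. Goldstein, and J. L. Lebowitz, J. Stat. Phys. **103**, 601 (2001).

[13] A. J. Millis, Phys. Rev. B **53**, 8434 (1996).

[14] J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).

[15] P. G. Radaelli *et al.*, Phys. Rev. B **59**, 14440 (1999).

[16] S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).

[17] J. Rodríguez-Carvajal *et al.*, Phys. Rev. B **57**, R3189 (1998); K. R. Poeppelmeier *et al.*, J. Solid State Chem. **45**, 71 (1982).

[18] C. H. Chen, S. Mori, and S-W. Cheong, Phys. Rev. Lett. **83**, 4792 (1999).

[19] B. J. Campbell *et al.*, Phys. Rev. B **65**, 014427 (2001).
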